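\documentclass[11pt, reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sutwo}{\mathrm{SU}(2)}
\newcommand{\uone}{\mathrm{U}(1)}

\begin{document}
\title{A short proof of the Gaussian scaling limit of\\ $\mathrm{SU}(2)$ lattice Yang--Mills--Higgs theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
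\maketitle

\begin{abstract}
Chatterjee proved that in every dimension $d\ge 2$, the $\sutwo$ and $\uone$ lattice Yang--Mills--Higgs theories in unitary gauge converge to massive Gaussian fields, when the lattice spacing $\ve$, the gauge coupling $g$ and the Higgs length $\alpha$ satisfy $\alpha g=c\ve$ and $g=O(\ve^{50d})$. We give a short, self-contained proof of this theorem. An integration by parts at a single edge, summed over the lattice, shows that the characteristic function of the smeared field nearly solves the differential equation of a Gaussian. The computation takes place in infinite volume and involves no comparison with a Gaussian lattice measure. It treats both groups at once, and needs only the weaker condition $g\log(1/g)=o(\ve^{(d+6)/2})$.
\end{abstract}

\tableofcontents

\section{Lattice Yang--Mills theory with a Higgs field}
The Higgs mechanism is the means by which a gauge field acquires mass through its coupling to a scalar field. Chatterjee~\cite{C} established it for a continuum limit of a non-Abelian lattice theory, in a regime where the coupling is so weak that the limit is Gaussian. The purpose of this paper is to give a simpler proof of his result. We recall the model in this section and the limiting field in the next. The theorem is stated in Section~\ref{mainsec} and proved in Sections~\ref{linsec} and~\ref{proofsec}.

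\subsection{Definition}
Fix $d\ge 2$. The gauge group $G$ is one of the following, and the integers $N$ and $n$ record its matrix size and its dimension:
\[
G=\uone,\ \ N=1,\ \ n=1;\qquad\text{or}\qquad G=\sutwo,\ \ N=2,\ \ n=3 .
\]
For $L\ge2$, let $\Lambda$ be the torus obtained by gluing opposite faces of $\{-L,\ldots,L\}^d$. Write $E_\Lambda$ for its set of positively oriented edges $(x,x+\be_i)$, where $\be_1,\ldots,\be_d$ is the standard basis, and $P_\Lambda$ for its set of plaquettes (unit squares). The corresponding sets for $\Z^d$ are $E$ and $P$.

A configuration consists of a matrix $U_e\in G$ for each $e\in E_\Lambda$ and a unit vector $\phi_x\in\C^N$ for each $x\in\Lambda$. Reversing an edge inverts its matrix. If the boundary of a plaquette $p$ is traversed along the directed edges $e_1,e_2,e_3,e_4$, we put $U_p:=U_{e_1}U_{e_2}U_{e_3}U_{e_4}$. Given $g,\alpha>0$, the theory is the probability measure with density proportional to $e^{S}$, where
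\begin{equation}\label{action}
S(U,\phi):=\frac1{g^2}\sum_{p\in P_\Lambda}\Re(\tr U_p)+\alpha^2\sum_{e=(x,y)\in E_\Lambda}\Re(\phi_x^*U_e\phi_y).
\end{equation}
The reference measure is the product of normalized Haar measures for the $U_e$ and uniform probability measures for the $\phi_x$.

\subsection{Gauge fixing and the infinite volume limit}
Exactly one $\theta_x\in G$ maps $\phi_x$ to the first basis vector of $\C^N$. The field in \emph{unitary gauge} is
\[
V_e:=\theta_xU_e\theta_y^{-1},\qquad e=(x,y).
\]
An \emph{infinite volume field} is a random element of $G^E$ whose law is a subsequential weak limit of the laws of $V$ as $L\to\infty$, with $g$ and $\alpha$ fixed. Since $V_e$ is a continuous function of $(U_e,\phi_x,\phi_y)$, this covers every field obtained by first taking a weak limit of $(U,\phi)$ and then fixing the gauge.

\subsection{The gauge group as a sphere}
We view $\uone$ as the unit complex numbers, and $\sutwo$ as the unit quaternions through the isomorphism
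\[
\begin{pmatrix} x_0+\I x_1& x_2+\I x_3\\ -x_2+\I x_3& x_0-\I x_1\end{pmatrix}\longmapsto x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k .
\]
In both cases an element $v$ has a real part $\Re v\in\R$ and an imaginary part $\Im v\in\R^n$, and we identify $\R^n$ with the purely imaginary elements. The Euclidean norm $|\cdot|$ is multiplicative, $\Re(uv)=\Re(vu)$, and $\Re(uv)=-u\cdot\Im v$ when $u$ is purely imaginary. For $v\in G$, the matrix trace has real part $N\Re v$, and
\begin{equation}\label{sphere}
\Re(v^{-1})=\Re v,\qquad \Im(v^{-1})=-\Im v,\qquad |v\pm1|^2=2\pm2\Re v .
\end{equation}
Stereographic projection from $-1$ onto the tangent plane at $1$ is the map
\[
\sigma(v):=\frac{2\Im v}{1+\Re v}\in\R^n,\qquad v\in G\setminus\{-1\}.
\]

\section{The Euclidean Proca field}
A Schwartz $1$-form is a $d$-tuple $f=(f_1,\ldots,f_d)$ of real Schwartz functions on $\R^d$. A \emph{random distributional $1$-form} is a family of random variables $X(f)$, indexed by Schwartz $1$-forms, such that each linear relation among test forms holds almost surely among the $X(f)$. Convergence in law means convergence of finite dimensional distributions.

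For $\lambda>0$, let $R_\lambda:=(I-\lambda^{-1}\nabla\operatorname{div})(-\Delta+\lambda)^{-1}$. With the convention $\hat f(\xi)=\int e^{-\I\xi\cdot y}f(y)\,dy$, this is the Fourier multiplier
\begin{equation}\label{rdef}
\widehat{R_\lambda f}(\xi)=\frac{I+\lambda^{-1}\xi\xi^{T}}{\lambda+|\xi|^2}\,\hat f(\xi).
\end{equation}

\begin{defn}
The \emph{Euclidean Proca field} with parameter $\lambda$ is the centered Gaussian random distributional $1$-form $X$ with $\E[X(f)X(f')]=(f,R_\lambda f')$, where $(\cdot,\cdot)$ is the $L^2$ inner product.
\end{defn}

The matrix in \eqref{rdef} is symmetric and positive definite, so the field exists by Kolmogorov's extension theorem. It goes back to \cite{Gr,GV}, and it is the field of \cite[Definition 2.3]{C}.

\section{Main result}\label{mainsec}
\subsection{The scaling limit}
Let $V$ be an infinite volume field, and set
\begin{equation}\label{params}
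\beta:=\frac N{g^2},\qquad m^2:=\frac{\alpha^2}{\beta},\qquad A_e:=\sqrt\beta\,\sigma(V_e).
\end{equation}
For $\ve>0$, define a piecewise constant $\R^n$-valued $1$-form $Z$ by
\[
Z_i(y):=\ve^{-(d-2)/2}A_{(x,x+\be_i)}\qquad\text{for } x\in\Z^d,\ \ y\in\ve x+(-\ve/2,\ve/2)^d .
\]
Its $n$ components act on Schwartz $1$-forms by integration. We will see that these integrals converge absolutely with probability one.

\begin{thm}\label{main}
Let $d\ge2$ and $c>0$. Suppose that $\ve\to0$ and $g\to0$, with $\alpha g=c\ve$ and
\begin{equation}\label{cond}
g\log(1/g)=o(\ve^{(d+6)/2}).
\end{equation}
Then, for any choice of the infinite volume fields, the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $G=\uone$, then $Z$ converges in law to the Euclidean Proca field with parameter $c^2$.
\item[\textup{(b)}] If $G=\sutwo$, then $Z$ converges in law to a triple of independent Euclidean Proca fields with parameter $c^2/2$.
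\end{enumerate}
\end{thm}

If $g=O(\ve^{50d})$, then $g\log(1/g)=O(\sqrt g)=O(\ve^{25d})$, so \eqref{cond} holds. Hence Theorem~\ref{main} contains Theorems 3.1 and 3.2 of \cite{C}. In dimension four, the exponent $200$ can now be replaced by any number larger than $5$.

\subsection{Comparison with prior work}
The proof in \cite{C} restricts the field to a large box and conditions it to be small, with separate thresholds inside the box and on its boundary. It then expands the density and compares it, in total variation, with that of a lattice Proca field having random boundary values. The boundary is removed by decay estimates for Gaussian correlations, and the lattice Proca field is shown to converge to the continuum one.

Rajasekaran, Yakir and Zhou \cite{RYZ} extended the result to every compact connected matrix group, with a group-valued Higgs field. They use a truncated logarithm in place of $\sigma$, and compactly supported test forms. Their proof also goes through a total variation comparison with a lattice Proca field in a box, conditioned on good boundary values. These two are the only proofs that we know of. The argument below has no box, no small field conditioning, no boundary estimates and no Jacobian.

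One idea is retained from \cite{C}. The second moment bound in Lemma~\ref{keylmm} is a variant of \cite[Lemma 5.5]{C}, and it is obtained in the same way, from a lower bound on the partition function and translation invariance. We prove it in full.

The other tools are also classical. Proving normality from an approximate integration by parts formula is Stein's method \cite{St}, and the version with characteristic functions is due to Tikhomirov \cite{T}. In random matrix theory, it is standard to obtain such a formula for a linear statistic by inverting the linearization of the Schwinger--Dyson equation; see Johansson \cite{J} and Lambert, Ledoux and Webb \cite{LLW}. Integration by parts in one edge variable is the usual source of Schwinger--Dyson equations in lattice gauge theory, as in \cite{C19}. Our contribution is the observation that this method, fed with one second moment bound, gives the whole scaling limit.

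\subsection{Sketch of the proof}
Smearing the field against a test form gives a sum $\sum_e w_e\cdot A_e$. Let $Q$ be the lattice version of $R_\lambda^{-1}$, and solve $Qh=w$. Move each $V_e$ in the direction $h_e$. The derivative of the energy under this motion is, up to terms quadratic in $V-1$, a multiple of $X=\sqrt\beta\sum_ew_e\cdot\Im V_e$. The derivative of $X$ is almost deterministic. Invariance of Haar measure then gives
\[
\E[Xe^{\I tX}]\approx\I t\,\langle h,w\rangle\,\E[e^{\I tX}],
\]
which says that $X$ is nearly Gaussian with variance $\langle h,w\rangle$. This variance is a Riemann sum for the Proca variance. The last step replaces $\Im V_e$ by $\sigma(V_e)$.

\subsection{Open questions}
We have no reason to believe that \eqref{cond} is sharp, since the quadratic terms are bounded in absolute value and all cancellation among them is lost. The question raised in \cite{C}, of how slowly $g$ may decay before the limit changes, remains open.

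\section{The lattice Proca operator}\label{linsec}
This section is deterministic. We extend each $a:E\to\R^n$ to directed edges by letting it change sign under reversal, and write $a_p$ for its sum along the boundary of an oriented plaquette $p$. Let $\langle a,b\rangle:=\sum_{e\in E}a_e\cdot b_e$ and $\|a\|_1:=\sum_{e\in E}|a_e|$. For $e\in E$, let $P(e)$ consist of the $2(d-1)$ plaquettes containing $e$, each traversed starting with $e$. Define
\[
(Qa)_e:=m^2a_e+\sum_{p\in P(e)}a_p .
\]
If $\|h\|_1<\infty$ and $a$ is bounded, then grouping terms by plaquette gives
\begin{equation}\label{sym}
\langle h,Qa\rangle=m^2\langle h,a\rangle+\sum_{p\in P}h_p\cdot a_p=\langle Qh,a\rangle .
\end{equation}
In particular, $\langle h,Qh\rangle\ge0$.

Fix $\lambda>0$ and an $n$-tuple $f=(f^1,\ldots,f^n)$ of Schwartz $1$-forms, regarded as one $\R^n$-valued form. For $0<\ve\le1$, put
\begin{equation}\label{wdef}
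f^\ve(y):=\int_{[-1/2,1/2]^d}f(y+\ve r)\,dr,\qquad w_{(x,x+\be_i)}:=\ve^{(d+2)/2}f_i^\ve(\ve x).
\end{equation}

\begin{lmm}\label{linlmm}
Let $m^2=\lambda\ve^2$. The equation $Qh=w$ has a solution $h$ such that
\[
\lim_{\ve\to0}\langle h,w\rangle=\sum_{k=1}^n(f^k,R_\lambda f^k),
\]
and such that for every fixed $\theta\in(0,1]$,
\begin{equation}\label{norms}
\|h\|_1+\|w\|_1=O(\ve^{-(d+2)/2}),\qquad\sum_e|h_e||w_e|=O(1),\qquad\sum_e|w_e|^\theta=O(\ve^{-d}).
\end{equation}
\end{lmm}

\begin{proof}
Since $Q$ acts on each of the $n$ components separately, we may take $n=1$. We look for a solution of the form
\[
h_{(x,x+\be_i)}=\ve^{(d-2)/2}u_i^\ve(\ve x),
\]
where $u^\ve$ is a Schwartz $1$-form. Let $\delta_j$ be the difference quotient $\delta_j\psi(y)=\ve^{-1}(\psi(y+\ve\be_j)-\psi(y))$, and let $\delta_j^*$ be its adjoint. For $j\ne i$, the two plaquettes of $P((x,x+\be_i))$ in the $(i,j)$ plane contribute to $Qh$ the value of $\ve^{d/2}(\delta_iu^\ve_j-\delta_ju^\ve_i)$ at $\ve x$, minus its value at $\ve x-\ve\be_j$. So $Qh=w$ holds provided that
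\[
\lambda u_i^\ve+\sum_{j=1}^d\delta_j^*(\delta_ju_i^\ve-\delta_iu_j^\ve)=f_i^\ve,\qquad 1\le i\le d.
\]
In Fourier variables, the left side is multiplication by the matrix $(\lambda+|z|^2)I-zz^*$, where $z$ is the column vector with entries $z_j=(e^{\I\ve\xi_j}-1)/\ve$. Inverting this matrix, we define $u^\ve$ by
\[
\widehat{u^\ve}=M_\ve\widehat{f^\ve},\qquad M_\ve(\xi):=\frac{I+\lambda^{-1}zz^*}{\lambda+|z|^2}.
\]
It is real valued because $M_\ve(-\xi)=\overline{M_\ve(\xi)}$.

We have $|z|\le|\xi|$, and all derivatives of $z_j$ of positive order have modulus at most $1$. Thus $M_\ve$ and each of its derivatives is bounded by a polynomial in $|\xi|$ that does not depend on $\ve$. The family $(f^\ve)$ is bounded in Schwartz space, and therefore so is $(u^\ve)$. Hence, for every $K$ and every $e=(x,x+\be_i)$,
\[
|h_e|\le C_K\ve^{(d-2)/2}(1+\ve|x|)^{-K},\qquad|w_e|\le C_K\ve^{(d+2)/2}(1+\ve|x|)^{-K}.
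\]
Since $\sum_x(1+\ve|x|)^{-d-1}=O(\ve^{-d})$, these bounds give \eqref{norms}.

As $\ve\to0$, we have $z\to\I\xi$, so $M_\ve$ converges pointwise to the matrix in \eqref{rdef}. Dominated convergence in the Fourier inversion formula shows that $u^\ve\to R_\lambda f$ uniformly. Also $f^\ve\to f$ uniformly, and both families decay rapidly, uniformly in $\ve$. Consequently the Riemann sums
\[
\langle h,w\rangle=\ve^d\sum_{x\in\Z^d}u^\ve(\ve x)\cdot f^\ve(\ve x)
\]
converge to $(R_\lambda f,f)$.
\end{proof}

\section{Proof of the main result}\label{proofsec}
Throughout this section we assume that $\beta\ge3$ and $0<m\le1$, which is eventually the case in Theorem~\ref{main}. We write
\[
\eta:=\frac{\log\beta}{\beta m^2}.
\]
Until Subsection~\ref{finalsec}, the constant $C$ and the constants implicit in $O(\cdot)$ depend only on $d$.

\subsection{The law after gauge fixing}
On the torus, for fixed $\phi$, the map $U\mapsto V$ preserves product Haar measure. Moreover, $\tr U_p=\tr V_p$, and $\phi_x^*U_e\phi_y$ is the top left entry of the matrix $V_e$, whose real part is $\Re V_e$. So the action \eqref{action} equals $\beta\sum_p\Re V_p+\beta m^2\sum_e\Re V_e$. By \eqref{sphere}, the density of $V$ is $e^{-H}/\mathcal Z$, where $\mathcal Z$ is a normalizing constant and
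\begin{equation}\label{ham}
H:=\frac\beta2\sum_{p\in P_\Lambda}|V_p-1|^2+\frac{\beta m^2}2\sum_{e\in E_\Lambda}|V_e-1|^2 .
\end{equation}
The number $\Re V_p$ does not depend on the starting edge or the orientation of $p$. Hence the conditional density of $V_e$, given all other edges, is
\begin{equation}\label{rho}
\rho(v)\propto\exp(\beta\Re(vT_e)),\qquad T_e:=m^2+\sum_{p\in P(e)}V_e^{-1}V_p .
\end{equation}
Note that $T_e$ does not involve $V_e$, and that $|T_e|\le2d$.

Formula \eqref{rho} remains true for every infinite volume field. Indeed, it says that resampling $V_e$ from $\rho$ preserves the expectation of each continuous function of finitely many edges. Since $\rho$ depends continuously on finitely many edges, this identity passes to weak limits.

\subsection{The key estimates}
\begin{lmm}\label{keylmm}
For every infinite volume field and every edge $e$,
\[
\E|V_e-1|^2\le C\eta\qquad\text{and}\qquad\E|V_e+1|^{-1/2}\le C\beta^3 .
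\]
\end{lmm}

\begin{proof}
Every ball of radius $1/\beta$ in $G$ has Haar measure at least $(C\beta^3)^{-1}$. On the torus, if $|V_e-1|\le1/\beta$ for all $e$, then $|V_p-1|\le4/\beta$ for all $p$, and so $H\le C|E_\Lambda|$. Therefore $\mathcal Z\ge(C\beta^3)^{-|E_\Lambda|}$, and Jensen's inequality gives
\[
\E H\le\log\E e^H=-\log\mathcal Z\le C|E_\Lambda|\log\beta .
\]
By translation invariance, each of the $|E_\Lambda|/d$ edges parallel to $e$ contributes $\frac12\beta m^2\,\E|V_e-1|^2$ to $\E H$, and the remaining terms of $H$ are nonnegative. This proves the first bound on the torus, and it passes to weak limits.

By \eqref{rho}, $\rho(v)\le e^{2d}\rho(v')$ whenever $|v-v'|\le1/\beta$. Integrating over $v'$ in this ball gives $\rho(v)\le C\beta^3$. The second bound follows, because $|v+1|^{-1/2}$ is integrable on both $S^1$ and $S^3$.
\end{proof}

\subsection{Normal approximation}
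The next lemma is the heart of the proof.

\begin{lmm}\label{steinlmm}
Let $V$ be an infinite volume field, and let $h:E\to\R^n$ satisfy $\|h\|_1<\infty$. Put
\[
w:=Qh,\qquad s:=\langle h,w\rangle,\qquad X:=\sqrt\beta\sum_{e\in E}w_e\cdot\Im V_e .
\]
Then for all $t\in\R$,
\[
\bigl|\E e^{\I tX}-e^{-st^2/2}\bigr|\le C|t|\sqrt\beta\,\eta\,\|h\|_1+Ct^2\sqrt\eta\,\sum_e|h_e||w_e| .
\]
\end{lmm}

\begin{proof}
Let $a_e:=\Im V_e$. By \eqref{sphere}, $a$ changes sign when an edge is reversed. By \eqref{sym}, $X=\sqrt\beta\,\langle h,Qa\rangle$. This is a bounded random variable, so $\varphi(t):=\E e^{\I tX}$ satisfies $\varphi'(t)=\I\,\E[Xe^{\I tX}]$.

Fix an edge $e$. Let $D$ denote the derivative at $r=0$ when $V_e$ is replaced by $\exp(rh_e)V_e$ and the other edges are held fixed. Then
\[
DX=\sqrt\beta\,w_e\cdot\Im(h_eV_e),\qquad D\Re(V_eT_e)=-h_e\cdot\Im(V_eT_e).
\]
By left invariance of Haar measure, the integral of $D(e^{\I tX}\rho)$ over the variable $V_e$ is zero. Averaging over the other edges and dividing by $\sqrt\beta$, we obtain the exact identity
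\begin{equation}\label{ibp}
\sqrt\beta\,\E\bigl[e^{\I tX}\,h_e\cdot\Im(V_eT_e)\bigr]=\I t\,\E\bigl[e^{\I tX}\,w_e\cdot\Im(h_eV_e)\bigr].
\end{equation}

We now linearize both sides. If $p$ is traversed along $e_1,\ldots,e_4$, then multiplying out $V_p=\prod_k(1+(V_{e_k}-1))$ and using $|V_{e_k}-1|\le2$ gives
\[
\Im V_p=a_p+O\Bigl(\sum_{k=1}^4|V_{e_k}-1|^2\Bigr).
\]
Since $V_eT_e=m^2V_e+\sum_{p\in P(e)}V_p$, Lemma~\ref{keylmm} yields
\[
\E|\Im(V_eT_e)-(Qa)_e|\le C\eta .
\]
For the right side of \eqref{ibp}, the same lemma gives
\[
\E|\Im(h_eV_e)-h_e|\le|h_e|\,\E|V_e-1|\le C\sqrt\eta\,|h_e| .
\]
Insert these two estimates in \eqref{ibp} and sum over $e$. All sums converge absolutely, and the result is
\[
\E[Xe^{\I tX}]=\I ts\,\varphi(t)+O\Bigl(\sqrt\beta\,\eta\,\|h\|_1+|t|\sqrt\eta\sum_e|h_e||w_e|\Bigr).
\]
So $\varphi'(t)+st\varphi(t)$ is bounded by the same error term. Since $\varphi(0)=1$,
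\[
\varphi(t)-e^{-st^2/2}=\int_0^te^{-s(t^2-r^2)/2}\bigl(\varphi'(r)+sr\varphi(r)\bigr)\,dr .
\]
The exponential factor in the integral is at most $1$ because $s\ge0$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{finalsec}
Let $\lambda:=c^2/N$, so that $m^2=\lambda\ve^2$ by \eqref{params}. Fix an $n$-tuple $f$ of Schwartz $1$-forms, and take $w$ and $h$ from \eqref{wdef} and Lemma~\ref{linlmm}. Constants may now depend also on $c$ and $f$. By linearity and the Cram\'er--Wold device, it is enough to show that
\[
Z(f):=\int_{\R^d}\sum_{i=1}^dZ_i(y)\cdot f_i(y)\,dy=\sqrt\beta\sum_{e\in E}w_e\cdot\sigma(V_e)
\]
converges in law to a centered Gaussian with variance $\sum_k(f^k,R_\lambda f^k)$.

We first check that $Z(f)$ is well defined. By \eqref{sphere}, $|\Im v|=\frac12|v-1||v+1|$ for $v\in G$, and so
\begin{equation}\label{stereo}
|\sigma(v)|=\frac{2|v-1|}{|v+1|},\qquad|\sigma(v)-\Im v|=\frac{|v-1|^3}{2|v+1|}.
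\end{equation}
By Lemma~\ref{keylmm}, $\E|A_e|^{1/2}$ is bounded uniformly in $e$ for fixed $\beta$. Hence the terms $(1+|x|)^{-2d-1}|A_{(x,x+\be_i)}|$ almost surely have summable square roots, and so are summable. This gives the absolute convergence of both the integral and the series.

Next, condition \eqref{cond} says exactly that
\begin{equation}\label{small}
\sqrt\beta\,\eta\,\ve^{-(d+2)/2}=\frac{\log\beta}{\lambda\sqrt\beta\,\ve^{(d+6)/2}}\to0 .
\end{equation}
In particular, $\eta\to0$, and $\ve^{-1}\le\beta^{1/(d+6)}$ eventually. By \eqref{norms} and \eqref{small}, the bound in Lemma~\ref{steinlmm} tends to zero for each $t$. By Lemma~\ref{linlmm}, $s\to\sum_k(f^k,R_\lambda f^k)$. Thus $X$ converges in law to the required Gaussian.

It remains to show that $Z(f)-X\to0$ in probability. Let $b_e:=|V_e+1|^{-1}1_{\{\Re V_e<0\}}$. Since $|v-1|\le|v+1|$ when $\Re v\ge0$, \eqref{stereo} gives
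\begin{equation}\label{split}
|Z(f)-X|\le\sqrt\beta\sum_e|w_e||V_e-1|^2+4\sqrt\beta\sum_e|w_e|b_e .
\end{equation}
The first term has expectation at most $C\sqrt\beta\,\eta\,\|w\|_1$, which tends to zero by \eqref{norms} and \eqref{small}.

For the second term we use a moment of small order $\theta:=1/(3d+18)$. If $\Re V_e<0$, then $|V_e-1|^2>2$, so this event has probability at most $C\eta$. H\"older's inequality, Lemma~\ref{keylmm} and the bound $\eta\ge1/\beta$ give
\[
\E b_e^\theta\le\P(\Re V_e<0)^{1-2\theta}\bigl(\E|V_e+1|^{-1/2}\bigr)^{2\theta}\le C\eta^{1-2\theta}\beta^{6\theta}\le C\eta\beta^{8\theta}.
\]
The function $r\mapsto r^\theta$ is subadditive on $[0,\infty)$. So, by \eqref{norms},
\[
\E\Bigl[\Bigl(\sqrt\beta\sum_e|w_e|b_e\Bigr)^\theta\Bigr]\le C\ve^{-d}\eta\beta^{9\theta}\le C\ve^{-(d+2)}\beta^{9\theta-1}\log\beta\le C\beta^{-1/(d+6)}\log\beta,
\]
where the last step uses $\ve^{-1}\le\beta^{1/(d+6)}$ and $9\theta=3/(d+6)$. This tends to zero. Both terms in \eqref{split} therefore tend to zero in probability, and the theorem is proved. \qed

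\begin{rem}
The proof also applies to the model of \cite{RYZ}. There $G$ is any compact connected group of unitary matrices, and \eqref{ham}, with the Hilbert--Schmidt norm, is the definition of the energy. Replace $\Re$ by $\Re\tr$, replace $\Im$ by the orthogonal projection $\pi$ onto the Lie algebra, and replace $\beta^3$ by $\beta^{\dim G}$ in the lower bound on $\mathcal Z$. The proofs of the first bound in Lemma~\ref{keylmm} and of Lemma~\ref{steinlmm} are then unchanged, with constants depending on $G$. The truncated logarithm of $v$ differs from $\pi(v)$ by $O(|v-I|^2)$ on all of $G$, so the second term in \eqref{split} is absent. This gives the Lie algebra valued Proca limit whenever $m^2=\lambda\ve^2$, $\beta\to\infty$ and $\beta^{-1/2}\log\beta=o(\ve^{(d+6)/2})$.
\end{rem}

\end{document}
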